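\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathscr P_2(\R^d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde u}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Trotter product formula without convexity]
{A Trotter product formula for Fokker--Planck equations with lower semicontinuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

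\begin{abstract}
We prove a Trotter product formula for the Fokker--Planck equation with an arbitrary lower semicontinuous potential, subject only to a linear lower bound. Alternating the Wasserstein resolvents of the entropy and of the potential energy produces the heat flow of the Gibbs measure, as the step size tends to zero through a set of density one. No step sizes have to be omitted for locally bounded potentials or for closed constraints, but in general some do. If the resolvent of the entropy is replaced by the heat semigroup, then on the line the formula holds for H\"older potentials of exponent above $(5-\sqrt{17})/2$, and can fail below this exponent.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

In \cite{CM} Cl\'ement and Maas showed that the gradient flow of a sum of two functionals on a metric space can be obtained by alternating their resolvents. Each resolvent is required to satisfy the discrete evolution variational inequality (EVI) of \cite{AGS}, and the two have to be compatible. Their first application is the Fokker--Planck equation
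\begin{equation}\label{eq:FP}
 \partial_t\rho=\Delta\rho+\dv(\rho\nabla V),
\end{equation}
which is the Wasserstein gradient flow of the entropy plus the potential energy \cite{JKO}. They prove that the splitting method converges if $V$ is convex with bounded Hessian.

The model for such results is Kato's theorem \cite{Ka}, which applies to an arbitrary pair of non-negative self-adjoint operators and identifies the limit through a quadratic form. Equation \eqref{eq:FP} can also be formulated through a quadratic form. This form, like the two resolvents, makes sense when $V$ is merely lower semicontinuous. One may therefore ask whether the splitting method converges in this generality, where no EVI is available for the potential energy or for the sum. We show that it does, apart from a sparse set of step sizes which cannot always be avoided.

\medskip

We now fix the setting. Our only assumption on the potential is the following.
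\begin{itemize}
\item[$(A)$] The function $V:\R^d\to\R\cup\{+\infty\}$ is lower semicontinuous, $V(x)\ge-c(1+|x|)$ for some $c\geq0$, and $D:=\{V<\infty\}$ has positive Lebesgue measure.
\end{itemize}
Let $\PP$ be the space of probability measures with finite second moment, with the Wasserstein distance $W_2$. We identify absolutely continuous measures with their Lebesgue densities. Put
\[
 \cH(\rho):=\int\rho\log\rho\,dx,\qquad \cV(\mu):=\int V\,d\mu,\qquad \phi:=\cH+\cV,
\]
with $\cH=+\infty$ at measures without a density. The \emph{resolvent} $J_h^{\cH}\mu$ is the minimizer of $\cH+\frac1{2h}W_2^2(\mu,\cdot)$, and $J_h^{\cV}\mu$ is defined in the same way. The first is well defined on $\PP$ and has a density. The second is well defined whenever $\mu$ has a density (see Section \ref{sec:proof}). We can thus iterate
\[
 K_h:=J_h^{\cH}J_h^{\cV}.
\]

To describe the limit, let $m:=e^{-V}dx$, and let $\cG$ be the closure of the set $\{(f,\nabla f):f\in C_c^\infty(\R^d)\}$ in $L^2(m)\times L^2(m;\R^d)$. We write $f\in H^1(m)$ if $(f,G)\in\cG$ for some $G$, and we denote by $\nabla_mf$ the field $G$ of least norm with this property. Then
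\[
 \cE(f):=\int|\nabla_mf|^2\,dm,\qquad f\in H^1(m),
\]
is a Dirichlet form on $L^2(m)$. Its semigroup $(S_t)_{t\ge0}$ extends to a strongly continuous contraction semigroup on $L^1(m)$.

\begin{theorem}\label{thm:main}
Assume $(A)$. There is a Borel set $\Sigma\subseteq(0,1)$, depending only on $V$, such that $\tau^{-1}|\Sigma\cap(0,\tau)|\to1$ as $\tau\downarrow0$ and the following holds. For every $\mu_0=u_0m\in\PP$ and every $T>0$,
\begin{equation}\label{eq:main}
 \lim_{h\to0,\ h\in\Sigma}\ \sup_{0\le t\le T}
 \big\|K_h^{\lceil t/h\rceil}\mu_0-e^{-V}S_tu_0\big\|_{L^1(\R^d)}=0.
\end{equation}
If $u_0$ is bounded, then the convergence also holds in $W_2$, uniformly on $[0,T]$.
\end{theorem}

In particular, $K_{t/n}^n\mu_0\to e^{-V}S_tu_0$ in measure with respect to $t\in(0,T)$, for every potential satisfying $(A)$. In many cases there are no exceptional step sizes.

\begin{proposition}\label{prop:all}
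Assume $(A)$ and one of the following conditions:
\begin{enumerate}
\item $V$ is bounded on bounded subsets of $D$;
\item $V$ is the sum of a convex function and a locally bounded function.
\end{enumerate}
Then Theorem \ref{thm:main} holds with $\Sigma=(0,1)$. In particular, $K_{t/n}^n\mu_0\to e^{-V}S_tu_0$ in $L^1(\R^d)$ for every $t>0$.
\end{proposition}

Condition (1) covers all continuous potentials and all locally bounded potentials with jumps. It also covers the potential which is $0$ on an arbitrary closed set of positive measure and $+\infty$ elsewhere. In that case $J_h^\cV$ is the push-forward by the nearest-point projection.

\begin{remark}
If $V$ is finite and locally bounded, then $\rho=e^{-V}S_tu_0$ is the weak solution of $\partial_t\rho=\dv(e^{-V}\nabla(e^V\rho))$. This is \eqref{eq:FP} when $V$ is locally Lipschitz. The definition of $H^1(m)$ is that of Zhikov \cite{Zh}. By \cite{LPR}, $(S_t)$ is always the heat flow of the metric measure space $(\R^d,|\cdot|,m)$ in the sense of \cite{AGS2}; we shall not use this fact.
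\end{remark}

\begin{remark}\label{rem:earlier}
The product formulas in Hilbert spaces \cite{KM}, Hadamard spaces \cite{St,Ba} and CAT(1)-spaces \cite{OP} require convexity or semiconvexity of both functionals. The same is true, for a generalized notion of convexity, of the splitting results in \cite{ASS}. In the Wasserstein space, the scheme which alternates a gradient step with $J_h^\cH$ was proposed in \cite{Wi}. It was analysed as a descent method in \cite{SKL} for smooth convex potentials, and a variant for differences of convex functions was studied in \cite{Luu}. The use of the discrete EVI in Lemma \ref{lem:EDI} is modelled on these descent estimates. We are not aware of an earlier proof that $K_h$ approximates the Fokker--Planck flow for general continuous potentials, let alone discontinuous ones.

On the other hand, we use equal step sizes, we obtain convergence in $W_2$ only for bounded $u_0$, and we do not treat the porous medium equation. In these respects Theorem \ref{thm:main} does not contain the results of \cite{CM}.
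\end{remark}

The set $\Sigma$ is needed even for a finite potential which is unbounded near a single point.

\begin{theorem}\label{thm:exceptional}
There exist a lower semicontinuous function $V:\R\to[0,\infty)$, a measure $\mu_0=u_0m\in\mathscr P_2(\R)$ with $u_0$ bounded, and a sequence $h_n\to0$, such that for no $t>0$ does $K_{h_n}^{\lceil t/h_n\rceil}\mu_0$ converge narrowly to $e^{-V}S_tu_0$.
\end{theorem}

It is remarked in \cite{CM} that their resolvents may be replaced by the corresponding semigroups. Replacing $J_h^\cH$ by the heat semigroup gives the proximal Langevin algorithm $L_h:=J_h^\cV e^{h\Delta}$, see \cite{Be}. Without convexity the two schemes behave differently. By Proposition \ref{prop:all}, $K_h$ is consistent for all bounded continuous potentials, whereas for $L_h$ there is a critical H\"older exponent.

\begin{theorem}\label{thm:threshold}
Let $d=1$, $\alpha\in(0,1]$, and $\alpha_*:=\frac12(5-\sqrt{17})=0.438\ldots$
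\begin{enumerate}
\item If $\alpha>\alpha_*$ and $V$ is bounded and $\alpha$-H\"older, then $L_h^{\lceil t/h\rceil}\mu_0\to e^{-V}S_tu_0$ narrowly as $h\to0$, for all $t>0$ and $\mu_0=u_0m\in\mathscr P_2(\R)$.
\item If $\alpha<\alpha_*$, then there exist a bounded $\alpha$-H\"older potential and a sequence $h_n\to0$ such that
$\big(L_{h_n}^{\lceil t/h_n\rceil}\mu_0\big)\big((-\infty,R]\big)\to0$ for all $t>0$, $R\in\R$ and $\mu_0\in\mathscr P_2(\R)$.
\end{enumerate}
\end{theorem}

We do not decide the case $\alpha=\alpha_*$, nor whether (1) holds for $d\ge2$.

The proof of Theorem \ref{thm:main} starts from an energy-dissipation inequality for $K_h$ which uses only the convexity of $\cH$. We pass to the limit in this inequality in the manner of Sandier and Serfaty \cite{SS}; for a different splitting problem this strategy is used in \cite{MRS}. The difficulty lies in the dissipation of the potential step. It resembles a Fisher information in which the Euclidean metric is replaced by the Hessian of a convex function, and this Hessian may vanish on large sets and be a singular measure elsewhere. We show that it averages to the identity at the scale $\sqrt h$ (Lemma \ref{lem:sharp}). A second estimate (Lemma \ref{lem:crude}) controls the region where $V$ is large, and its constant is small on average over $h$.

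Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:all}. Theorems \ref{thm:exceptional} and \ref{thm:threshold} are proved in Section \ref{sec:limits}.

\section{Proof of Theorem \ref{thm:main} and of Proposition \ref{prop:all}}\label{sec:proof}

Throughout this section $(A)$ holds and $0<h<1$. Define
\[
 V_h(x):=\min_y\Big\{V(y)+\frac{|x-y|^2}{2h}\Big\},\qquad
 \theta_h(x):=\frac{|x|^2}2-hV_h(x).
\]
We recall the standard properties of the Moreau envelope $V_h$. The function $\theta_h$ is the Legendre transform of $hV+\frac12|\cdot|^2$, so it is convex, and it is finite by $(A)$. Where $\theta_h$ is differentiable, the minimizer $y$ is unique and equals
\[
 P_h(x):=\nabla\theta_h(x)=x-h\nabla V_h(x).
\]
This map grows at most linearly. We have $V_h\uparrow V$ as $h\downarrow0$. The function $V_h(x)$ is locally Lipschitz in $(h,x)$ and satisfies $\partial_hV_h=-\frac12|\nabla V_h|^2$ a.e. For all $x,y$,
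\begin{equation}\label{eq:Vh}
 -c(1+|y|)-\tfrac12c^2\le V_h(y)\le V(x)+\frac{|x-y|^2}{2h}.
\end{equation}
Integrating the second inequality against a coupling shows that, for $\mu\in\PP$ with a density, the minimizer $\nu=J_h^\cV\mu$ is unique and
\begin{equation}\label{eq:JV}
 \nu=(P_h)_\#\mu,\qquad \cV(\nu)+\frac1{2h}W_2^2(\mu,\nu)=\int V_h\,d\mu.
\end{equation}

\begin{lemma}\label{lem:flat}
For a.e.\ $x\in D$ and every $L>0$,
\[
 \lim_{h\to0}\ \sup_{|y-x|\le L\sqrt h}|V_h(y)-V(x)|=0.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ and $|y-x|\le L\sqrt h$. For $p$ in a neighbourhood of $x$ we have $V(p)\ge V(x)-\eps$. Outside this neighbourhood, $V(p)+|p-y|^2/2h$ tends to $+\infty$ uniformly, by $(A)$. Hence $V_h(y)\ge V(x)-\eps$ for small $h$.

Apply Lebesgue's density theorem to the sets $\{V\le q\}$, $q\in\mathbb Q$. For a.e.\ $x\in D$ and every $\eps$, the set $\{V\le V(x)+\eps\}$ then has density one at $x$. For small $h$ it meets each of the balls $B(y,\eps\sqrt h)$, and so $V_h(y)\le V(x)+\eps+\eps^2/2$.
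\end{proof}

We use two known facts about the entropy step \cite[Theorem 4.1.2, Proposition 9.3.9, Lemma 10.1.2, Theorem 10.4.6]{AGS}, see also \cite[Section 3]{CM}. Let $\nu\in\PP$ and $\rho=J_h^\cH\nu$. First, for all $\sigma\in\PP$ we have the discrete EVI
\begin{equation}\label{eq:EVI}
 \cH(\rho)+\frac1{2h}W_2^2(\rho,\nu)+\frac1{2h}W_2^2(\rho,\sigma)
 \le\cH(\sigma)+\frac1{2h}W_2^2(\sigma,\nu).
\end{equation}
Second, $\rho\in W^{1,1}(\R^d)$ and $h\nabla\rho=(\nabla f-x)\rho$ a.e., where $f$ is convex and $\nabla f$ is the optimal map from $\rho$ to $\nu$.

The second fact shows that $\rho$ is a constant multiple of $e^{(f-|x|^2/2)/h}$ on the interior $O$ of $\{f<\infty\}$, and vanishes a.e.\ outside $O$. A convex function is bounded below on bounded sets, so $\rho$ would jump across $\partial O$. This is impossible in $W^{1,1}$, and hence $O=\R^d$. Thus
\begin{equation}\label{eq:psi}
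 \rho=e^{(\psi-|x|^2/2)/h}\quad\text{with $\psi:\R^d\to\R$ convex},
\end{equation}
and $(\nabla\psi)_\#\rho=\nu$. Let $\cC_h$ be the set of probability densities of the form \eqref{eq:psi}, and let $\cC_h(M)$ consist of those with $\rho\le Me^{-V_h}$.

The next lemma is a version of the $L^1$-contraction principle of Jacobs, Kim and Tong \cite{JKT}. We include a proof, since our intermediate measures may be singular and $e^{-V_h}$ need not be integrable.

\begin{lemma}\label{lem:contraction}
For densities $\sigma_1,\sigma_2\in\PP$ we have $\|K_h\sigma_1-K_h\sigma_2\|_{L^1}\le\|\sigma_1-\sigma_2\|_{L^1}$. If $\sigma_1\le Me^{-V_h}$, then $K_h\sigma_1\in\cC_h(M)$.
\end{lemma}

\begin{proof}
Let $\rho_1,\rho_2$ be functions of the form \eqref{eq:psi} such that $\rho_1$ is integrable and $(\nabla\psi_j)_\#\rho_j=(P_h)_\#\sigma_j=:\nu_j$. Put $U:=\{\psi_1>\psi_2\}$ and $E:=\{\psi_1^*<\psi_2^*\}$. If $x\in U$ and $y=\nabla\psi_1(x)$, then
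\[
 \psi_2^*(y)\ge x\cdot y-\psi_2(x)>x\cdot y-\psi_1(x)=\psi_1^*(y),
\]
so $y\in E$. In the same way, $\nabla\psi_2(x)\in E$ implies $x\in U$. Hence $\int_U\rho_1\le\nu_1(E)$ and $\nu_2(E)\le\int_U\rho_2<\infty$. It follows that
\[
 \int(\rho_1-\rho_2)^+\,dx\le\nu_1(E)-\nu_2(E)\le\int(\sigma_1-\sigma_2)^+\,dx.
\]
For the first assertion take $\rho_j=K_h\sigma_j$. For the second take $\rho_2=\sigma_2=Me^{-V_h}$, for which $\psi_2=\theta_h+h\log M$.
\end{proof}

For $\rho\in\cC_h$ we consider the Fenchel--Young gap and its mean,
\[
 \gamma(x):=\theta_h(x)+\theta_h^*(\nabla\psi(x))-x\cdot\nabla\psi(x)\ge0,
 \qquad I_h(\rho):=\frac2{h^2}\int\gamma\rho\,dx.
\]
We also set $E_h(\rho):=\cH(\rho)+\int V_h\rho\,dx$.

\begin{lemma}[Discrete energy-dissipation inequality]\label{lem:EDI}
If $\sigma\in\PP$ has finite entropy and $\rho=K_h\sigma$, then
\[
 E_h(\rho)+\frac1{2h}W_2^2(\rho,\sigma)+\frac h2I_h(\rho)\le E_h(\sigma).
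\]
\end{lemma}

\begin{proof}
Let $\nu=J_h^\cV\sigma$ and add $\cV(\nu)$ to both sides of \eqref{eq:EVI}. By \eqref{eq:JV} the right-hand side becomes $E_h(\sigma)$. Since $hV+\frac12|\cdot|^2\ge\theta_h^*$, we have on the left
\[
 \cV(\nu)+\frac1{2h}W_2^2(\rho,\nu)
 =\int\Big(V(\nabla\psi)+\frac{|x-\nabla\psi|^2}{2h}\Big)\rho\,dx
 \ge\int\Big(V_h+\frac\gamma h\Big)\rho\,dx.\qedhere
\]
\end{proof}

Our next aim is to bound $I_h$ from below by the Fisher information. For $\rho\in\cC_h(M)$ put
\[
 u:=\rho e^{V_h}=e^{(\psi-\theta_h)/h}\le M.
\]
For a convex function $\theta$ write $B_\theta(y,z):=\theta(y+z)-\theta(y)-z\cdot\nabla\theta(y)\ge0$. The definition of $\theta_h^*$ gives, for a.e.\ $y$ and all $z\in\R^d$,
\begin{equation}\label{eq:gap}
 \gamma(y)\ge h\,z\cdot\frac{\nabla u(y)}{u(y)}-B_{\theta_h}(y,z).
\end{equation}
Fix an even smooth probability density $\kappa$ with compact support in the unit ball. For $\delta\in(0,1)$, let $\kappa^h$ be its rescaling to the ball of radius $\delta\sqrt h$, and put $\tu:=\kappa^h*u$. Finally let
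\[
 D_i:=\{x:|x|\le i,\ V(x)\le i\},\qquad i\geq1.
\]

\begin{lemma}\label{lem:sharp}
For all $i$ and $M$ there is $\Lambda_i>0$ with the following property. For each $\delta\in(0,1)$ there are functions $a_h:D_i\to[1,\infty)$, bounded uniformly in $h$ and converging to $1$ a.e.\ as $h\to0$, such that every $\rho\in\cC_h(M)$ satisfies
\[
 \int_{D_i}\frac{|\nabla\tu|^2}{a_h\min\{\tu+\Lambda_i\delta,\,M\}}\,dm\le e^{\delta^2/2}I_h(\rho).
\]
\end{lemma}

\begin{proof}
Let $x\in D_i$. The two functions
\[
 F_1(y):=\frac{|y-x|^2}{2h}-V_h(y),\qquad F_2(y):=\rho(y)e^{|y-x|^2/2h}
\]
are convex. By \eqref{eq:Vh} they are bounded on $B(x,2\sqrt h)$ in terms of $i$, $M$ and $c$. Hence $u=F_2e^{-F_1}$ is Lipschitz on $B(x,\sqrt h)$ with constant $\Lambda_i/(2\sqrt h)$, where $\Lambda_i$ depends only on these quantities. Consequently $|\nabla\tu(x)|\le\Lambda_i/\sqrt h$, and
\[
 u\le S:=\min\{\tu(x)+\Lambda_i\delta,\,M\}\quad\text{on }B(x,\delta\sqrt h).
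\]

Let $L:=1+\Lambda_i/\min\{\Lambda_i\delta,M\}$. We have $\nabla^2(\kappa^h*\theta_h)=I-h(\nabla^2\kappa^h)*(V_h-V(x))$. On $B(x,(L-1)\sqrt h)$ the norm of this matrix is therefore at most
\[
 a_h(x):=1+C_\kappa\delta^{-2}\sup_{|y-x|\le L\sqrt h}|V_h(y)-V(x)|.
\]
By \eqref{eq:Vh} and Lemma \ref{lem:flat}, the functions $a_h$ have the stated properties.

Multiply \eqref{eq:gap} by $\kappa^h(x-y)u(y)$ and integrate in $y$. Since $B_{\theta_h}\ge0$, we obtain for $|z|\le(L-1)\sqrt h$
\[
 \kappa^h*(u\gamma)(x)\ge h\,z\cdot\nabla\tu(x)-S\,B_{\kappa^h*\theta_h}(x,z)
 \ge h\,z\cdot\nabla\tu(x)-\tfrac12Sa_h(x)|z|^2.
\]
The choice $z=h\nabla\tu(x)/(Sa_h(x))$ is admissible, and gives
\[
 \frac{|\nabla\tu(x)|^2}{Sa_h(x)}\le\frac2{h^2}\,\kappa^h*(u\gamma)(x).
\]
Now integrate against $m$, and note that $\kappa^h*e^{-V}\le e^{\delta^2/2}e^{-V_h}$ by \eqref{eq:Vh}.
\end{proof}

For the region where $V$ is large we need an estimate whose constant does not depend on the size of $V$. Let $Q:=[-3,3]^d$, and define for $x\in D$
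\[
 \beta_h(x):=\int_Qh\,|\nabla V_h(x+\sqrt hs)|^2\,e^{V_h(x+\sqrt hs)-V(x)}\,ds.
\]

\begin{lemma}\label{lem:crude}
There is a constant $C=C(d,\kappa,\delta)$ such that every $\rho\in\cC_h(M)$ satisfies
\[
 \int_D\frac{|\nabla\tu|^2}{1+\beta_h}\,dm\le CM\,I_h(\rho).
\]
\end{lemma}

\begin{proof}
Fix $x\in D$. With $y=x+\sqrt hs$, put
\[
 \Theta(s):=\tfrac12|s|^2+V(x)-V_h(y),\quad \lambda:=e^{-\Theta},\quad
 U(s):=u(y),\quad\Gamma(s):=\gamma(y)/h.
\]
The function $\Theta$ is convex, and it is non-negative by \eqref{eq:Vh}. Inequality \eqref{eq:gap} becomes
\begin{equation}\label{eq:gap2}
 \Gamma(s)\ge z\cdot\nabla U(s)/U(s)-B_\Theta(s,z).
\end{equation}
We restrict these functions to a line $t\mapsto(t,s')$, where $s'\in[-1,1]^{d-1}$ is such that \eqref{eq:gap2} holds for a.e.\ $t$. Set
\[
 a:=1+2\int_{-3}^3(\Theta')^2\lambda\,dt,\qquad \omega:=\operatorname{osc}_{[-1,1]}U\le M.
\]

Let $p$ be a one-sided derivative of $\Theta$ at $t\in[-2,2]$. If $p\ge1$, then $\Theta'\ge p$ on $(t,t+1)$, so that
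\[
 \int_t^{t+1}(\Theta')^2\lambda\ge p\big(\lambda(t)-\lambda(t+1)\big)\ge\tfrac12p\lambda(t).
\]
The case $p\le-1$ is symmetric, and $\lambda\le1$. Hence $|p|\lambda(t)\le a$ in all cases. Thus $\lambda$ is $a$-Lipschitz on $[-2,2]$. Integrating by parts, we also find that the measure $\Theta''$ satisfies
\[
 \int_{[-2,2]}\lambda\,d\Theta''\le2a+\int_{-2}^2(\Theta')^2\lambda\,dt\le3a.
\]

Let $0\le\eps\le1/(2a)$ and $|t|\le1$. Apply \eqref{eq:gap2} with $z=\pm\eps\lambda(t)e_1$, the sign being that of $U'(t)$. Since $B_\Theta$ is at most $|z|\,\Theta''([t-|z|,t+|z|])$, we get
\[
 U\Gamma/\lambda\ge\eps|U'|-M\eps\,\Theta''\big([t-\eps\lambda(t),t+\eps\lambda(t)]\big).
\]
If $|t-r|\le\eps\lambda(t)$, then the Lipschitz bound gives $\lambda(t)\le2\lambda(r)$, so $|t-r|\le2\eps\lambda(r)$. By Fubini's theorem, therefore,
\[
 \int_{-1}^1\frac{U\Gamma}\lambda\,dt
 \ge\eps\omega-4M\eps^2\int_{[-2,2]}\lambda\,d\Theta''\ge\eps\omega-12Ma\eps^2.
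\]
Taking $\eps=\omega/(24Ma)$ yields $\omega^2\le48Ma\int_{-1}^1U\Gamma/\lambda\,dt$.

The integral of $\partial_1\kappa$ along each line parallel to $e_1$ vanishes. Hence, by the Cauchy--Schwarz inequality,
\[
 h|\partial_1\tu(x)|^2\le C\Big(\int\omega\,ds'\Big)^2
 \le CM\int a\,ds'\int_Q\frac{U\Gamma}\lambda\,ds.
\]
We have $\nabla\Theta=s-\sqrt h\nabla V_h(y)$ and $\lambda\le\min\{1,e^{V_h(y)-V(x)}\}$, so $\int a\,ds'\le C(1+\beta_h(x))$. Moreover $U/\lambda\le Ce^{V(x)}\rho(y)$ on $Q$. The other coordinate directions are treated in the same way, and we arrive at
\[
 \frac{|\nabla\tu(x)|^2}{1+\beta_h(x)}\,e^{-V(x)}\le\frac{CM}{h^2}\int_Q(\gamma\rho)(x+\sqrt hs)\,ds.
\]
Integration over $x\in D$ completes the proof.
\end{proof}

We record two facts about $\cG$. First,
\begin{equation}\label{eq:minimal}
 (f,G)\in\cG\quad\Longrightarrow\quad|\nabla_mf|\le|G|\quad m\text{-a.e.}
\end{equation}
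Indeed, the closed subspace $\{G_0:(0,G_0)\in\cG\}$ is stable under multiplication by test functions, hence by bounded Borel functions. As $\nabla_mf$ is orthogonal to this subspace, it is orthogonal to $G-\nabla_mf$ at $m$-a.e.\ point.

Second, if $(g,\xi)\in\cG^\perp$ and $\chi\in C_c^\infty(\R^d)$, then $(\chi g+\xi\cdot\nabla\chi,\chi\xi)\in\cG^\perp$. Compactly supported pairs are therefore dense in $\cG^\perp$. We fix a dense sequence $(g_l,\xi_l)_{l\ge1}$ of such pairs.

We call a set $\Sigma\subseteq(0,1)$ which accumulates at $0$ \emph{regular} if
\begin{equation}\label{eq:regular}
 \lim_{i\to\infty}\ \limsup_{h\to0,\ h\in\Sigma}\int_{D\setminus D_i}|\xi_l|^2\beta_h\,dm=0
 \qquad\text{for all }l.
\end{equation}
Regular sets are obtained from the monotonicity of $V_h$ in $h$, in the spirit of Struwe's argument \cite{Str}.

\begin{lemma}\label{lem:density}
There is a regular Borel set with density one at $0$.
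\end{lemma}

\begin{proof}
We have $|\nabla V_h|^2e^{V_h}=-2\partial_he^{V_h}$ a.e. Hence, for $x\in D$ and $\tau\le\frac12$,
\[
 \frac1\tau\int_\tau^{2\tau}\beta_h(x)\,dh
 \le4\tau^{-d/2}\int_{x+\sqrt{2\tau}Q}\big(e^{V_\tau(y)-V(x)}-e^{V_{2\tau}(y)-V(x)}\big)\,dy.
\]
By \eqref{eq:Vh} the right-hand side is bounded by a dimensional constant. By Lemma \ref{lem:flat} it tends to $0$ as $\tau\to0$, for a.e.\ $x\in D$. Put
\[
 b(h):=\sum_l\frac{2^{-l}}{1+\|\xi_l\|_{L^2(m)}^2}\int|\xi_l|^2\beta_h\,dm,
 \qquad J_k:=[2^{-k},2^{-k+1}).
\]
By dominated convergence, the mean $e_k$ of $b$ over $J_k$ tends to $0$. Let $\Sigma$ be the union of the sets $\{h\in J_k:b(h)\le\sqrt{e_k}\}$. Markov's inequality gives $|J_k\setminus\Sigma|\le\sqrt{e_k}\,|J_k|$, so $\Sigma$ has density one at $0$. Since $b(h)\to0$ along $\Sigma$, it is regular.
\end{proof}

The Fisher information is $I(u):=\int|\nabla_mu|^2/u\,dm$ for $0\le u\in H^1(m)$, with the convention $0/0=0$. We set $I(u):=+\infty$ if $u\notin H^1(m)$. The following is the main estimate in the proof of Theorem \ref{thm:main}.

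\begin{proposition}\label{prop:liminf}
Let $\Sigma$ be regular and let $h_n\in\Sigma$ tend to $0$. Suppose that $\rho_n\in\cC_{h_n}(M)$ converge narrowly to a probability measure $\mu$. Then $\mu=um$ with $u\le M$, and
\[
 I(u)\le\liminf_{n\to\infty}I_{h_n}(\rho_n).
\]
\end{proposition}

\begin{proof}
After passing to a subsequence, the lower limit is a limit $I_*$, and the functions $u_n=\rho_ne^{V_{h_n}}$ converge weakly$^*$ in $L^\infty(\R^d)$ to some $u\le M$. Since $e^{-V_h}\to e^{-V}$ in $L^1_{\rm loc}$, we have $\mu=um$. In particular $u\in L^2(m)$.

Assume $I_*<\infty$ and fix $\delta\in(0,1)$. The mollifications $\tu_n$ also converge weakly$^*$ to $u$. By Lemma \ref{lem:sharp}, along a further subsequence $\nabla\tu_n$ converges weakly to a field $G$ in each space $L^2(D_i,m)$. Use the inequality $|p|^2/r\ge2\xi\cdot p-r|\xi|^2$ in Lemma \ref{lem:sharp} with a bounded field $\xi$, let $n\to\infty$, and take the supremum over $\xi$. This gives
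\begin{equation}\label{eq:G}
 \frac1M\int_{D_i}|G|^2\,dm\le e^{\delta^2/2}I_*,\qquad
 \int_{D_i}\frac{|G|^2}{u+\Lambda_i\delta}\,dm\le e^{\delta^2/2}I_*.
\end{equation}
The first inequality shows that $G\in L^2(m;\R^d)$.

We claim that $(u,G)\in\cG$. As $\tu_n$ is smooth and $(g_l,\xi_l)\in\cG^\perp$ has compact support,
\[
 \int(g_l\tu_n+\xi_l\cdot\nabla\tu_n)\,dm=0.
\]
We may pass to the limit in the first term, and in the part of the second term which is integrated over $D_i$. By Lemma \ref{lem:crude}, the square of the remaining part is at most
\[
 CM\,I_{h_n}(\rho_n)\int_{D\setminus D_i}|\xi_l|^2(1+\beta_{h_n})\,dm.
\]
By \eqref{eq:regular} this vanishes as $n\to\infty$ and then $i\to\infty$. Hence $(u,G)$ is orthogonal to every $(g_l,\xi_l)$, which proves the claim.

By \eqref{eq:minimal} we may replace $G$ by $\nabla_mu$ in the second inequality of \eqref{eq:G}. Let $\delta\to0$, and then $i\to\infty$.
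\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:density}, it suffices to prove the convergence along an arbitrary regular set $\Sigma$. In Steps 1--3 we assume that $u_0\le M$.

\emph{Step 1: compactness.} We have $\phi(\mu_0)\le\log M$, so $\cH(\mu_0)$ and $\cV(\mu_0)$ are finite. Put $\mu_h(t):=K_h^{\lceil t/h\rceil}\mu_0$. Since $\mu_0\le Me^{-V_h}$, Lemma \ref{lem:contraction} shows that $\mu_h(t)\in\cC_h(M)$ for $t>0$.

Let $\nu_h$ be the piecewise geodesic curve which agrees with $\mu_h$ at the multiples of $h$, and let $v_h$ be its velocity field. Write $A_h(t):=\int_0^t\int|v_h|^2\,d\nu_h\,ds$. Summing Lemma \ref{lem:EDI}, we obtain for $t\in h\mathbb N$
\begin{equation}\label{eq:EDIh}
 \cH(\mu_h(t))+\int V_h\,d\mu_h(t)+\frac12A_h(t)+\frac12\int_0^tI_h(\mu_h(s))\,ds\le\phi(\mu_0).
\end{equation}
We have $\cH(\mu)\ge-C-\int|x|\,d\mu$ and $W_2^2(\mu_h(t),\mu_0)\le tA_h(t)$. Together with \eqref{eq:Vh}, this bounds the sum of the first two terms from below by $-C(1+\sqrt{tA_h(t)})$. Hence $A_h(t)$ and the second moments of $\nu_h(t)$ are bounded on bounded time intervals, uniformly in $h$.

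Take a sequence $h\to0$ in $\Sigma$. By the Arzel\`a--Ascoli theorem, along a subsequence $\nu_h$ and $\mu_h$ converge in $W_1$, locally uniformly in time, to a continuous curve $(\mu_s)$ starting at $\mu_0$. By \cite[Theorem 5.4.4]{AGS} we may also assume that $v_h\nu_h\,ds$ converges to $v\mu_s\,ds$ for some field $v$. Then $\partial_s\mu+\dv(v\mu)=0$, and for every open set $O\subseteq\R^d$ and all $t_h\in h\mathbb N$ with $t_h\to t$,
\begin{equation}\label{eq:action}
 \int_0^t\int_O|v|^2\,d\mu_s\,ds\le\liminf_h\int_0^{t_h}\int_O|v_h|^2\,d\nu_h\,ds.
\end{equation}

By Proposition \ref{prop:liminf}, $\mu_s=u_sm$ with $u_s\le M$. The same proposition and Fatou's lemma apply to the last term of \eqref{eq:EDIh}. The functionals $\cH$ and $\mu\mapsto\int V_h\,d\mu$ are lower semicontinuous for $W_1$, and $V_h\uparrow V$. So the lower limit of each term on the left of \eqref{eq:EDIh}, taken at time $t_h$, is at least the corresponding term in
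\begin{equation}\label{eq:EDI}
 \cH(\mu_t)+\cV(\mu_t)+\frac12\int_0^t\int|v|^2\,d\mu_s\,ds+\frac12\int_0^tI(u_s)\,ds\le\phi(\mu_0).
\end{equation}
In particular \eqref{eq:EDI} holds for all $t$.

\emph{Step 2: identification of the limit.} Since $u\le M$, it follows from \eqref{eq:EDI} that $u\in L^2(0,t;H^1(m))$ and $uv\in L^2(0,t;L^2(m;\R^d))$. By density, the continuity equation extends to
\begin{equation}\label{eq:CE}
 \frac d{ds}\int u_sf\,dm=\int u_sv_s\cdot F\,dm\qquad\text{for all }(f,F)\in\cG.
\end{equation}
Thus $\partial_su\in L^2(0,t;H^1(m)^*)$.

For $\eps>0$ and $r\geq0$ let $\Phi_\eps(r):=(r+\eps)\log(1+r/\eps)-r$. Then $\Phi_\eps(0)=\Phi_\eps'(0)=0$ and $\Phi_\eps''(r)=1/(r+\eps)$, so $(\Phi_\eps'(u_s),\Phi_\eps''(u_s)\nabla_mu_s)\in\cG$ for a.e.\ $s$. The usual chain rule for the triple $H^1(m)\subseteq L^2(m)\subseteq H^1(m)^*$, obtained by mollifying in time, gives
\[
 \int\Phi_\eps(u_t)\,dm-\int\Phi_\eps(u_0)\,dm
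 =\int_0^t\int\frac u{u+\eps}\,v\cdot\nabla_mu\,dm\,ds.
\]
Since $\int u_t\,dm=\int u_0\,dm$, we may replace $\Phi_\eps(r)$ on the left by $(r+\eps)\log(r+\eps)-\eps\log\eps$. This expression decreases to $r\log r$ as $\eps\downarrow0$. On the right we use dominated convergence, which is justified by \eqref{eq:EDI}. We obtain
\[
 \phi(\mu_t)-\phi(\mu_0)=\int_0^t\int_{\{u>0\}}v\cdot\nabla_mu\,dm\,ds.
\]
Inserting this into \eqref{eq:EDI}, we find
\[
 \int_0^t\int_{\{u>0\}}\Big|v+\frac{\nabla_mu}u\Big|^2u\,dm\,ds\le0.
\]
Hence \eqref{eq:EDI} is an equality, and $uv=-\nabla_mu$; on $\{u=0\}$ both sides vanish. Now \eqref{eq:CE} is the variational formulation of the heat equation for $\cE$, which has a unique solution. Therefore $u_t=S_tu_0$.

\emph{Step 3: strong convergence.} As \eqref{eq:EDI} is an equality, each of the four terms in \eqref{eq:EDIh} converges to its counterpart when $t_h\to t$. By Pinsker's inequality,
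\[
 \tfrac18\|\mu_h(t_h)-\mu_t\|_{L^1}^2
 \le\tfrac12\cH(\mu_h(t_h))+\tfrac12\cH(\mu_t)-\cH\big(\tfrac12\mu_h(t_h)+\tfrac12\mu_t\big).
\]
The entropies converge and $\cH$ is lower semicontinuous, so $\mu_h(t_h)\to\mu_t$ in $L^1$.

Next, let $r_R(\mu):=(\int((|x|-R)^+)^2\,d\mu)^{1/2}$. The continuity equation for $\nu_h$ gives
\[
 r_R(\mu_h(t_h))\le r_R(\mu_0)+\Big(t_h\int_0^{t_h}\int_{\{|x|\ge R\}}|v_h|^2\,d\nu_h\,ds\Big)^{1/2}.
\]
Since $A_h(t_h)$ converges, \eqref{eq:action} with $O=B(0,R)$ shows that the upper limit of the double integral is at most $\int_0^t\int_{\{|x|\ge R\}}|v|^2\,d\mu_s\,ds$. This tends to $0$ as $R\to\infty$. Thus the second moments are uniformly integrable, and $\mu_h(t_h)\to\mu_t$ in $W_2$.

The limit curve does not depend on the subsequence, and it is continuous in $L^1$ and in $W_2$. Since the convergent sequence $(t_h)$ was arbitrary, the convergence is uniform on $[0,T]$ in both metrics.

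\emph{Step 4: general initial data.} Approximate $u_0$ in $L^1(m)$ by the normalized truncations $\min\{u_0,M\}/\int\min\{u_0,M\}\,dm$. Both $K_h$ and $S_t$ are $L^1$-contractions, so \eqref{eq:main} follows from the bounded case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
We show that $(0,1)$ is regular.

(1) For large $i$ the support of $\xi_l$ does not meet $D\setminus D_i$.

(2) It suffices to show that $\beta_h$ is bounded on bounded subsets of $D$, uniformly in $h$. Let $x$ lie in such a set, let $y\in x+\sqrt hQ$ be a point of differentiability of $V_h$, and put $p:=P_h(y)$. Comparing $p$ with a fixed point of $D$ in the definition of $V_h(y)$, we see from $(A)$ that $p$ stays in a bounded set. Hence the midpoint $q:=\frac12(p+x)$ satisfies $V(q)\le\frac12V(p)+\frac12V(x)+C$. The parallelogram identity now gives
\[
 V_h(y)\le V(q)+\frac{|q-y|^2}{2h}\le\tfrac12V_h(y)+\tfrac12V(x)-\frac{|p-x|^2}{8h}+C.
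\]
With $r:=V(x)-V_h(y)$, it follows that $h|\nabla V_h(y)|^2=|p-y|^2/h\le8r+C$. The integrand in $\beta_h(x)$ is thus at most $(8r+C)e^{-r}$, which is bounded above.
\end{proof}

\section{Proof of Theorem \ref{thm:exceptional} and of Theorem \ref{thm:threshold}}\label{sec:limits}

In this section $d=1$.

\subsection*{Exceptional step sizes}

We construct barriers which the diffusion can cross, but which almost block the scheme at particular step sizes.

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
For $n\ge2$ let $x_n:=2^{-n}$, $H_n:=n^8$ and $h_n:=n^{-4}e^{-2H_n}$. Define
\[
 V(x):=\sum_{n\ge2}\Big(H_n-\frac{(x-x_n)^2}{2h_n}\Big)^+.
\]
The $n$-th term is supported in $[x_n-a_n,x_n+a_n]$, where $a_n:=\sqrt{2H_nh_n}=\sqrt2\,n^2e^{-H_n}$, and these intervals are disjoint. Thus $V$ is finite and lower semicontinuous. Moreover,
\[
 \int(e^V-1)\,dx\le\sum_n\sqrt{2\pi h_n}\,e^{H_n}=\sqrt{2\pi}\sum_nn^{-2}<\infty.
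\]
Convergence in $L^2(m)$ therefore implies convergence in $L^1_{\rm loc}(\R)$, so all functions in $H^1(m)$ are continuous. Hence $\cE$ is irreducible, and $S_t$ is positivity improving for $t>0$ (see \cite[Chapter 2]{Ou}). Let $u_0$ be the characteristic function of $[-1,0]$. Then $e^{-V}S_tu_0$ gives positive mass to $(1,\infty)$.

Now let $h=h_n$ and $\mu^k:=K_h^k\mu_0$. The function $V(y)+(y-x_n)^2/2h$ attains its minimum $H_n$ at $y=x_n\pm a_n$. Hence $V_h(x_n)=H_n$ and $x_n\pm a_n\in\partial\theta_h(x_n)$. So $P_h$ maps $(x_n,\infty)$ into $[x_n+a_n,\infty)$, and $(-\infty,x_n)$ into $(-\infty,x_n-a_n]$.

Write $\rho=\mu^{k+1}$ as in \eqref{eq:psi}. Since $\psi'_\#\rho=(P_h)_\#\mu^k$, we have
\[
 \mu^{k+1}((x_n,\infty))-\mu^k((x_n,\infty))\le\int_J\rho\,dx,\qquad
 J:=\{x>x_n:\psi'(x)\le x_n-a_n\}.
\]
If $J$ is not empty, it is an interval with left endpoint $x_n$, and $(\log\rho)'\le-a_n/h$ on $J$. By Lemma \ref{lem:contraction}, $\rho(x_n)\le e^{-H_n}$. Therefore $\int_J\rho\le he^{-H_n}/a_n\le h/n^2$. Summing over $k$ gives $\mu^{\lceil t/h\rceil}((1,\infty))\le(t+1)/n^2$, which excludes narrow convergence to $e^{-V}S_tu_0$.
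\end{proof}

\subsection*{Convergence above the critical exponent}

The measure $L_h^k\mu_0$ is the law of the Markov chain
\[
 Y_{k+1}=P_h(Y_k+\sqrt{2h}\,Z_k),\qquad Y_0\sim\mu_0,
\]
where the $Z_k$ are independent standard Gaussians. Put $\eps:=\sqrt h$ and $W(s):=V_h(\eps s)$. The rescaled chain $Y_k/\eps$ has the transition operator
\begin{equation}\label{eq:T}
 \cT f=G\big(f(\cdot-W')\big),\qquad G:=e^{d^2/ds^2}.
\end{equation}
From now on $\delta$ and $\ell$ denote small parameters related by $\delta=\ell^{2-\alpha}$, so that $\ell^2\le\delta\le\ell$. The exponent $\alpha_*$ arises as follows: for $\alpha\in(0,1]$,
\begin{equation}\label{eq:exponent}
 \delta\ell^2=\delta^{(4-\alpha)/(2-\alpha)},\qquad
 \frac{4-\alpha}{2-\alpha}-\frac1\alpha\ \text{ has the sign of }\alpha-\alpha_*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
Let $\delta:=\eps^\alpha$. The function $W$ is bounded uniformly in $h$, and $|W(s)-W(r)|\le C\delta|s-r|^\alpha$. The minimality of $P_h$ gives $|W'|^2\le C\delta|W'|^\alpha$, that is, $|W'|\le C\ell$. We shall construct a function which is almost harmonic for $\cT$. All estimates below are uniform on $\R$.

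Let $A:=\int_0^1e^{r\,d^2/ds^2}\,dr$, so that $Gf-f=Af''$. Let $b$ be the even Schwartz function with Fourier transform $\xi^2/(e^{\xi^2}-1)$. Then $\int b=1$ and $Gf=A(b*f)$. The function $w:=b*W$ satisfies $w-W=O(\delta)$ and $w'=O(\delta)$. Consequently
\[
 R(s):=\big(b*(W'w)-ww'\big)(s)=\int b(y)W'(s-y)\big(w(s-y)-w(s)\big)\,dy=O(\delta\ell).
\]
Since $b$ is even, for bounded functions $g_1,g_2$ and every bounded interval $J$ we have
\[
 \Big|\int_J\big(g_1\,(b*g_2)-g_2\,(b*g_1)\big)\Big|\le2\|g_1\|_\infty\|g_2\|_\infty\int|y\,b(y)|\,dy.
\]
We apply this to the pairs $(1,W'w)$ and $(W',W)$, and obtain
\[
 \int_JR=\int_J\Big(\frac{W'w+Ww'}2-ww'\Big)+O(\ell)
 =\frac12\int_J\big((W-w)w\big)'+O(\ell)=O(\ell).
\]
Hence $q(s):=w(s)+\int_0^sR$ satisfies $q-W=O(\ell)$ and $q'=O(\delta)$. Moreover,
\[
 e^{q(s-y)-q(s)}=1+w(s-y)-w(s)+O(\delta\ell|y|+\delta^2y^2),
\]
and therefore
\[
 e^{-q}\,b*(W'e^q)=w'+R+O(\delta\ell^2)=q'+O(\delta\ell^2).
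\]
Let $f(s):=\int_0^se^q$. Then $f''=O(\delta)$, so Taylor's formula and \eqref{eq:exponent} give
\[
 \cT f-f=A\big(f''-b*(W'f')\big)+O(\delta\ell^2)=O(\delta\ell^2)=o(\eps).
\]

Put $F_h(x):=\eps f(x/\eps)$ and $F(x):=\int_0^xe^V$. Then $F_h'\to e^V$ uniformly, and $Y_{k+1}-Y_k=\sqrt{2h}\,Z_k+O(\eps\ell)$. The increments of the Markov chain $F_h(Y_k)$ thus have conditional mean $o(h)$, second moment $2h(e^{2V(Y_k)}+o(1))$, and fourth moment $O(h^2)$, uniformly in $Y_k$. By the diffusion approximation theorem \cite[Theorem 11.2.3]{SV}, this chain converges in law to the diffusion with generator $e^{2V(F^{-1}(z))}\,d^2/dz^2$. Its martingale problem is well posed, since the coefficient is continuous, bounded and bounded away from $0$.

In the variable $x=F^{-1}(z)$ the generator is $e^V\frac d{dx}e^{-V}\frac d{dx}$. This is the generator of $\cE$, which proves the assertion.
\end{proof}

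\subsection*{A ratchet below the critical exponent}

A rapid oscillation of the potential increases the local diffusivity of the scheme. If this increase is out of phase with a slower oscillation, a net drift results. The mechanism is related to the flashing ratchet, see \cite{KK}.

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
\emph{Step 1: a periodic example.} Let $N$ be a large integer and $\ell:=1/N$. Put
\[
 W(s):=\delta\cos s+\ell^2\sigma(s)\cos Ns,\qquad\sigma(s):=\tfrac1{10}(2-\sin s).
\]
Then $|W''|\le\frac12$ and $W'=O(\ell)$. The supremum norm and the $\alpha$-H\"older seminorm of $W$ are $O(\delta)$. Define $\cT$ by \eqref{eq:T}, and let $f(s):=s+\chi(s)$, where $\chi$ is a trigonometric polynomial of degree at most $3$ with $\|\chi\|_\infty=O(\delta)$.

The operator $G$ multiplies the $j$-th Fourier mode by $e^{-j^2}$, so modes with $|j|\ge N/2$ contribute $O(e^{-N})$. Up to such modes, $-W'$ equals $\delta\sin s$, and $(W')^2$ equals $\frac12\ell^2\sigma^2+O(\delta^2)$. Taylor's formula gives
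\[
 \cT f-f=e^{-1}\delta\sin s+(G-1)\chi
 +G\big(\delta\chi'\sin s+\tfrac14\ell^2\sigma^2\chi''\big)+O(\delta^3+\delta\ell^3).
\]
For $\chi_1:=\delta\sin s/(e-1)$ the first two terms cancel. The third term is then a trigonometric polynomial $R$ of degree at most $3$ and of size $O(\delta^2)$. The function $\sigma^2\sin s$ has mean $-1/50$, so the mean of $R$ is
\[
 v:=\frac{\delta\ell^2}{200(e-1)}>0.
\]
Let $\chi_2=O(\delta^2)$ be the solution with mean zero of $(1-G)\chi_2=R-v$, and take $\chi=\chi_1+\chi_2$. Since $\delta=o(\ell)$, we obtain
\begin{equation}\label{eq:drift}
 \cT f-f=v+O(\delta^3+\delta\ell^3)=v(1+o(1))\qquad\text{as }N\to\infty.
\end{equation}
For large $N$ the function $f$ is $2$-Lipschitz and $|f(s)-s|\le1$.

Define $U_N(p):=\sup_z\{W(p+z)-z^2/2\}$. Its supremum norm and H\"older seminorm are $O(\delta)$, and it is Lipschitz. The function $U_N(p)+p^2/2$ is the Legendre transform of $s^2/2-W(s)$. Hence $p\mapsto U_N(p)+(p-s)^2/2$ has second derivative at least $2/3$, and its minimizer is $p_0(s):=s-W'(s)$.

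\emph{Step 2: superposition of scales.} We choose integers $N_n$, denote the associated quantities by $\delta_n$, $v_n$, $f_n$, and set
\[
 \eps_n:=(2^n\delta_n)^{1/\alpha},\qquad h_n:=\eps_n^2,\qquad
 V(x):=\sum_{n\ge1}U_{N_n}(x/\eps_n).
\]
The $n$-th term has H\"older seminorm $O(2^{-n})$. By \eqref{eq:exponent}, for fixed $n$ we have $v_n/\eps_n\to\infty$ as $N_n\to\infty$. We can therefore choose $N_n\to\infty$ inductively in such a way that
\[
 v_n/\eps_n\ge n(1+C_{n-1}),\qquad
 \|U_{N_n}\|_\infty\le2^{-n}(v_j/j)^2\quad\text{for all }j<n,
\]
where $C_{n-1}$ is the Lipschitz constant of the sum of the first $n-1$ terms. Then $V$ is bounded and $\alpha$-H\"older, and $h_n\to0$.

The function $V(\eps_np)-U_{N_n}(p)$ is the sum of a $(v_n/n)$-Lipschitz function and a function bounded by $(v_n/n)^2$. Any minimizer $p$ of $V(\eps_np)+(p-s)^2/2$ thus satisfies
\[
 \tfrac13|p-p_0(s)|^2\le\frac{v_n}n|p-p_0(s)|+2\Big(\frac{v_n}n\Big)^2,
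\]
whence $|p-p_0(s)|\le5v_n/n$.

Consider now the chain $(Y_k)$ for the potential $V$ with $h=h_n$ and $n$ large. By \eqref{eq:drift} and the last estimate, the increments of $\eps_nf_n(Y_k/\eps_n)$ have conditional mean at least $\eps_nv_n/2$. Their conditional variance is $O(h_n)$. After $\lceil t/h_n\rceil$ steps the accumulated drift is at least $tv_n/(2\eps_n)\ge tn/2$, while the variance of the martingale part stays bounded. Since $|\eps_nf_n(x/\eps_n)-x|\le\eps_n$, Chebyshev's inequality shows that $Y_{\lceil t/h_n\rceil}\to+\infty$ in probability.
\end{proof}

\end{document}
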